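\documentclass{article}
\usepackage{amssymb,amsmath,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent\emph{Proof. }}{\hfill$\square$\medskip}
\newcommand{\wind}{\operatorname{wind}}

\title{A periodic tiling whose tiles all have five-fold symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A {\em tile} is a subset of the plane homeomorphic to a closed disc.
A {\em tiling} is a family of tiles, necessarily countable, which cover the plane and have pairwise disjoint interiors (see \cite{GS87}).
A point is {\em singular} if each of its neighbourhoods meets infinitely many tiles, and a tiling without singular points is {\em locally finite}.
A tile has {\em five-fold symmetry} if some rotation through $72^\circ$ maps it onto itself.

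\medskip

A periodic tiling cannot have five-fold symmetry as a whole, but this says nothing about its individual tiles.
Kepler \cite{Kep19} fitted together regular pentagons, pentagrams and decagons, but had to let some decagons overlap in pairs, which he called {\em monsters}.
In 1982, Danzer, Gr\"unbaum and Shephard \cite{DGS82} asked whether all the tiles of a tiling can have five-fold symmetry (see also \cite{CFG91,Kap06,Kap07}).
This is known to be possible with arbitrarily large tiles, so the problem is to do it with tiles of bounded size.
A familiar attempt is to fill the holes between regular pentagons with smaller and smaller pentagons.
It covers almost every point, but never every point (Proposition~\ref{prop:alone}).
To our knowledge, no tiling by five-fold symmetric tiles of bounded diameter was known, with or without singular points.

\medskip

We prove that it suffices to add one shape to the pentagons:

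\begin{theorem}
  \label{th:main}
  There is a tile $H$ with five-fold symmetry such that the plane has a periodic tiling by congruent copies of $H$ and regular pentagons.
  The singular points of this tiling lie in a closed, totally disconnected set of area zero.
\end{theorem}

After scaling, every tile has diameter at most $1$.
The question of Danzer, Gr\"unbaum and Shephard therefore has a positive answer for tiles of bounded diameter, with tilings defined as above.
Our pentagons have infinitely many sizes, and the tiling does have singular points.
We do not settle the versions of the question which also require local finiteness, or finitely many tiles up to congruence as in \cite{Kap07}.

\medskip

The tile $H$ is a decagon with a fractal boundary cut into it.
We pack the overlap of a monster with pentagons, and draw a simple arc which passes through every uncovered point without entering any pentagon.
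The two decagons are separated along this arc.
To remain symmetric, each decagon must give up the same piece in five places.
Wherever no neighbour takes the piece, it falls apart into pentagons, and the points which these miss are on the boundary of $H$.

\medskip

Coverings by pentagons and overlapping decagons go back to Kepler, and the recursive filling of holes is folklore; we claim neither.
Bailey and Zhu \cite{BZ} resolved the overlaps of Gummelt's decagon covering \cite{Gum96} with sponge-like sets, in order to get an aperiodic tile which is not a disc.
The Denjoy--Riesz theorem puts any compact totally disconnected planar set on an arc, but that arc could cut through the pentagons.
We build ours from nested chains, in the manner of Osgood and Knopp (see \cite{Sag94}).

\section{Notations}
\label{sec:notations}

Let $\varphi=2\cos 36^\circ$ be the golden ratio, so that $\varphi^2=\varphi+1$.
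Polygons are closed, and {\em pentagons} and {\em decagons} are regular.
A {\em golden triangle} has angles $36^\circ$, $72^\circ$ and $72^\circ$.
Its {\em apex} is the vertex of angle $36^\circ$, and its two {\em legs} are $\varphi$ times as long as its {\em base}.
A {\em rhombus} is the union of a golden triangle and its mirror image in the base.
A {\em kite} is the union of a golden triangle and its mirror image in a leg; its apex is that of the triangle.
In both cases the two triangles are called the {\em halves}.

\medskip

Let $\Delta$ be a golden triangle with apex $a$ and base $[bc]$, and let $0<t<|ab|/\varphi^2$.
We write $p_1,p_2$ for the points of $[ab]$, and $q_1,q_2$ for the points of $[ac]$, at distances $\varphi t$ and $\varphi^2t$ from $a$.
The segments $[p_2p_1]$, $[p_1q_1]$ and $[q_1q_2]$ have length $t$ and form angles of $108^\circ$.
They are thus three sides of a pentagon $P(\Delta,t)$, whose fifth vertex we call $m$.
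The angles $\widehat{bp_2m}$ and $\widehat{cq_2m}$ are exterior angles of this pentagon, so
\begin{equation}
  \label{eq:72}
  \widehat{bp_2m}=\widehat{cq_2m}=72^\circ,\qquad |p_2m|=|q_2m|=t.
\end{equation}
Figure~\ref{fig:cells} (left) and Figure~\ref{fig:cover} (left) show the two cases that we shall use.

\section{Pentagons alone}
\label{sec:alone}

We first check that $H$ cannot be omitted from Theorem~\ref{th:main}.
This is not used later, and is probably folklore.

\begin{proposition}
  \label{prop:alone}
  There is no tiling by pentagons, whatever their sizes.
\end{proposition}

\begin{proof}
  Suppose that there is one, and let $V$ be the closure of the set of vertices of the tiles.
  It avoids the interiors of the tiles, so it is covered by their countably many sides.
  By Baire's theorem, some open disc $B$ meets $V$ in a nonempty subset of a single side.
  This disc contains a vertex $v$, and we may shrink it so that it has centre $v$ and radius $2r$, say.

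  Consider a tile which has a point at distance less than $r$ from $v$.
  Its diameter is at least $r$, since otherwise its five vertices would lie in $B$ and be collinear.
  Shrinking it towards that point shows that it contains a pentagon of diameter $r$ lying in $B$.
  By area, there are only finitely many such tiles.
  The tiles which contain $v$ thus fill a neighbourhood of $v$, and their angles at $v$ give
  $$
  108\,i+180\,j=360,\qquad i\geq 1,\quad j\geq 0.
  $$
  This equation has no integer solution.
\end{proof}

\section{Packing a rhombus}
\label{sec:packing}

Let $\Delta$ be as in Section~\ref{sec:notations}, and take $t=|bc|/2$.
Then $|ab|=2\varphi t$, hence $|p_2b|=2\varphi t-\varphi^2t=t/\varphi$.
By (\ref{eq:72}), $mp_2b$ is a golden triangle with apex $m$.
In particular $\widehat{p_2bm}=72^\circ$ and $|bm|=t$, so $m$ is the midpoint of the base.
The triangle $\Delta$ is therefore cut into its {\em inscribed pentagon} $P(\Delta,t)$ and three golden triangles, its {\em children}:
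$$
\Delta_a=ap_1q_1,\qquad \Delta_b=mp_2b,\qquad \Delta_c=mq_2c.
$$
Their apexes are $a$, $m$ and $m$, and they are similar to $\Delta$ with ratios $\frac12$, $\frac1{2\varphi}$ and $\frac1{2\varphi}$.
We record how they meet (Fig.~\ref{fig:cells}, left):
\begin{itemize}
\item[(a)] $\Delta_a$ is disjoint from $\Delta_b$ and $\Delta_c$, and $\Delta_b\cap\Delta_c=\{m\}$;
\item[(b)] $[p_1p_2]$ meets $\Delta_a$ only at $p_1$, meets $\Delta_b$ only at $p_2$, and misses $\Delta_c$; the symmetric statement holds for $[q_1q_2]$.
\end{itemize}

Now let $\Lambda$ be a rhombus with sides of length $1$.
Its two halves are the triangles of {\em level} $0$, and the children of the triangles of level $k$ are the triangles of level $k+1$.
The triangles of level $k$ have legs of length at most $2^{-k}$.
Let $\mathcal P(\Lambda)$ be the set of pentagons inscribed in the triangles of all levels.
Let $Z_k$ be the union of the triangles of level $k$, and let $Z(\Lambda)=\bigcap_k Z_k$.

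\begin{lemma}
  \label{lem:packing}
  The pentagons of $\mathcal P(\Lambda)$ have disjoint interiors and cover $\Lambda\setminus Z(\Lambda)$.
  The set $Z(\Lambda)$ is compact and has area zero.
  Every point outside it has a neighbourhood which meets only finitely many of the pentagons.
\end{lemma}

\begin{proof}
  For each $k$, the rhombus is cut into the triangles of level $k$ and the finitely many pentagons inscribed at lower levels.
  All the other pentagons lie in the compact set $Z_k$.
  The area of $Z_k$ is multiplied by $\frac14+\frac1{2\varphi^2}<1$ at each step.
  The claims follow.
\end{proof}

The pentagons do not cover $\Lambda$.
Indeed, by the formula for self-similar sets \cite{Hut81}, the Hausdorff dimension of $Z(\Lambda)$ is the root $s\approx1.12$ of $2^{-s}+2(2\varphi)^{-s}=1$.
It exceeds the dimension of the union of their sides.

\section{Cells and chains}
\label{sec:chains}

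A {\em cell} is one of the following sets, with two distinguished points called its {\em ends}:
\begin{itemize}
\item a segment, with its two endpoints;
\item a golden triangle, with its apex and one of its other vertices;
\item a kite, with its apex and one of the two vertices adjacent to the apex;
\item a rhombus, with its two acute vertices.
\end{itemize}
A {\em chain} from $x_0$ to $x_n$ is a sequence of cells $C_1,\dots,C_n$ such that $C_i$ has ends $x_{i-1}$ and $x_i$, and
$$
C_i\cap C_{i+1}=\{x_i\},\qquad C_i\cap C_j=\emptyset\quad\text{if }|i-j|\geq2.
$$
Note that $x_0$ then lies only in $C_1$, and $x_n$ only in $C_n$.
We write $x\xrightarrow{C}y$ for a cell $C$ with ends $x$ and $y$.

\medskip

We now define the {\em refinement} of a cell (Fig.~\ref{fig:cells}).
A segment is cut at its midpoint.
The refinement of a golden triangle $\Delta$ with ends $a$ and $b$ is
$$
a\xrightarrow{\Delta_a}q_1\xrightarrow{[q_1q_2]}q_2\xrightarrow{\Delta_c}m\xrightarrow{\Delta_b}b.
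$$

For a kite, let $\Delta$ be the half containing both ends $a$ and $b$, and let primes denote mirror images in the line $(ac)$.
Then $\Delta_a\cup\Delta_a'$ is a kite with apex $a$, and $\Delta_c\cup\Delta_c'$ is a rhombus with acute vertices $m$ and $m'$.
The refinement is
$$
a\xrightarrow{\Delta_a\cup\Delta_a'}p_1'\xrightarrow{[p_1'p_2']}p_2'\xrightarrow{\Delta_b'}m'\xrightarrow{\Delta_c\cup\Delta_c'}m\xrightarrow{\Delta_b}b.
$$

For a rhombus, let $\Delta$ be one half, with $a,b,c$ in counterclockwise order, and let bars denote images under the half-turn about $m$.
Then $\Delta_b$ and $\bar\Delta_c$ share the leg $[mb]$, while $\Delta_c$ and $\bar\Delta_b$ share the leg $[mc]$.
This gives two kites with apex $m$.
The refinement is
$$
a\xrightarrow{\Delta_a}p_1\xrightarrow{[p_1p_2]}p_2\xrightarrow{\Delta_b\cup\bar\Delta_c}m\xrightarrow{\Delta_c\cup\bar\Delta_b}\bar p_2\xrightarrow{[\bar p_2\bar p_1]}\bar p_1\xrightarrow{\bar\Delta_a}\bar a.
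$$
Starting from the other half gives the same sequence in reverse order.
Up to reversal, refinement thus involves no choice, and it commutes with orientation-preserving isometries.

\begin{figure}[hbtp]
  \centering
  \begin{tikzpicture}[scale=0.78,font=\footnotesize]
    \begin{scope}
      \filldraw[fill=gray!30] (0,3.078)--(-0.5,1.539)--(0.5,1.539)--cycle;
      \filldraw[fill=gray!30] (0,0)--(-0.809,0.588)--(-1,0)--cycle;
      \filldraw[fill=gray!30] (0,0)--(0.809,0.588)--(1,0)--cycle;
      \draw (0,3.078)--(-1,0)--(1,0)--cycle;
      \draw[line width=2pt] (0.5,1.539)--(0.809,0.588);
      \foreach \x/\y in {0/3.078,0.5/1.539,0.809/0.588,0/0,-1/0} \fill (\x,\y) circle (0.07);
      \node[above] at (0,3.078) {$a$};
      \node[below] at (-1,0) {$b$};
      \node[below] at (1,0) {$c$};
      \node[below] at (0,0) {$m$};
      \node[left] at (-0.5,1.539) {$p_1$};
      \node[left] at (-0.809,0.588) {$p_2$};
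      \node[right] at (0.5,1.539) {$q_1$};
      \node[right] at (0.809,0.588) {$q_2$};
    \end{scope}
    \begin{scope}[xshift=4cm]
      \filldraw[fill=gray!30] (0,3.236)--(-0.951,1.927)--(0,1.618)--(0.951,1.927)--cycle;
      \filldraw[fill=gray!30] (0,0)--(-0.951,0.309)--(0,0.618)--(0.951,0.309)--cycle;
      \filldraw[fill=gray!30] (-0.951,0.309)--(-1.539,1.118)--(-1.902,0.618)--cycle;
      \filldraw[fill=gray!30] (0.951,0.309)--(1.539,1.118)--(1.902,0.618)--cycle;
      \draw (0,3.236)--(-1.902,0.618)--(0,0)--(1.902,0.618)--cycle;
      \draw (0,1.618)--(0,0.618);
      \draw[line width=2pt] (0.951,1.927)--(1.539,1.118);
      \foreach \x/\y in {0/3.236,0.951/1.927,1.539/1.118,0.951/0.309,-0.951/0.309,-1.902/0.618} \fill (\x,\y) circle (0.07);
      \node[above] at (0,3.236) {$a$};
      \node[below] at (-1.902,0.618) {$b$};
      \node[below] at (0,0) {$c$};
      \node[below] at (-0.951,0.309) {$m$};
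      \node[below] at (0.951,0.309) {$m'$};
      \node[right] at (0.951,2.05) {$p_1'$};
      \node[right] at (1.539,1.25) {$p_2'$};
    \end{scope}
    \begin{scope}[xshift=10.1cm,yshift=1.5cm]
      \filldraw[fill=gray!30] (-3.078,0)--(-1.539,-0.5)--(-1.539,0.5)--cycle;
      \filldraw[fill=gray!30] (3.078,0)--(1.539,0.5)--(1.539,-0.5)--cycle;
      \filldraw[fill=gray!30] (0,0)--(-0.588,-0.809)--(0,-1)--(0.588,-0.809)--cycle;
      \filldraw[fill=gray!30] (0,0)--(0.588,0.809)--(0,1)--(-0.588,0.809)--cycle;
      \draw (-3.078,0)--(0,-1)--(3.078,0)--(0,1)--cycle;
      \draw[line width=2pt] (-1.539,-0.5)--(-0.588,-0.809);
      \draw[line width=2pt] (1.539,0.5)--(0.588,0.809);
      \foreach \x/\y in {-3.078/0,-1.539/-0.5,-0.588/-0.809,0/0,0.588/0.809,1.539/0.5,3.078/0} \fill (\x,\y) circle (0.07);
      \node[above] at (-3.078,0) {$a$};
      \node[above] at (3.078,0) {$\bar a$};
      \node[below] at (0,-1) {$b$};
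      \node[above] at (0,1) {$c$};
      \node[left] at (-0.05,0) {$m$};
      \node[below] at (-1.539,-0.5) {$p_1$};
      \node[below] at (-0.65,-0.809) {$p_2$};
      \node[above] at (1.539,0.5) {$\bar p_1$};
      \node[above] at (0.65,0.809) {$\bar p_2$};
    \end{scope}
  \end{tikzpicture}
  \caption{Refinements of a golden triangle, a kite and a rhombus. The new cells are shaded or bold and their ends are dotted. The white regions are the inscribed pentagons.}
  \label{fig:cells}
\end{figure}

\begin{lemma}
  \label{lem:refinement}
  The refinement of a cell is a chain, contained in this cell, which joins its two ends.
  Replacing every cell of a chain by its refinement gives a chain.
\end{lemma}

\begin{proof}
  The first claim is clear for a segment, and follows from (a) and (b) for a golden triangle.
  For a kite or a rhombus, call {\em pieces} the children and the segments used in the refinement.
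  The pieces which meet the common side of the two halves are exactly those that were merged in pairs, and two merged pieces meet this side along the same segment.
  Hence each new cell meets a given half either not at all or in exactly one piece of this half.
  Intersections of new cells can therefore be computed in each half separately, where they are given by (a) and (b).
  Only consecutive cells meet, and only at their common end.

  For the second claim, consider two new cells which meet and come from different cells of the chain.
  They come from consecutive cells $C_i$ and $C_{i+1}$, and meet only at $x_i$.
  This point lies only in the last cell of the refinement of $C_i$ and in the first cell of the refinement of $C_{i+1}$.
\end{proof}

\section{The arc}
\label{sec:arc}

Let $\Lambda$ be a rhombus with sides of length $1$, seen as a chain with one cell.
Refine it $k$ times and let $G_k$ be the union of the resulting cells.
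These compact sets decrease, and we put $\Gamma(\Lambda)=\bigcap_kG_k$.

\begin{lemma}
  \label{lem:arc}
  The set $\Gamma(\Lambda)$ is a simple arc in $\Lambda$ which joins the two acute vertices.
  It contains $Z(\Lambda)$ and avoids the interior of every pentagon of $\mathcal P(\Lambda)$.
  Moreover, $Z(\Lambda)$ is totally disconnected.
\end{lemma}

\begin{proof}
  Each refinement in Section~\ref{sec:chains} uses every child exactly once.
  By induction, the two-dimensional cells of the $k$-th chain are thus made of all the triangles of level $k$, taken singly or in pairs.
  The other cells are segments of length at most $2^{-k}$ lying on sides of pentagons of $\mathcal P(\Lambda)$.
  In particular, every cell of the $k$-th chain has diameter at most $2^{1-k}$.
  It also follows that $G_k$ contains $Z_k$ and avoids the interiors of the pentagons inscribed at levels below $k$.
  This proves the second sentence.

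  Give $\Lambda$ the interval $[0,1]$.
  Whenever a cell is refined, cut its interval into equal closed subintervals and give them, in order, to the new cells.
  The intervals of the $k$-th chain have length at most $2^{-k}$.
  For $u\in[0,1]$, choose nested intervals containing $u$, one in each chain.
  The corresponding cells have exactly one common point, which we call $\gamma(u)$.
  There is a choice only when $u$ is a division point, and both choices then give the common end of two consecutive cells.
  So $\gamma$ is well defined, and it maps each interval into its cell.

  Close enough parameters lie in equal or consecutive intervals of the $k$-th chain, so $\gamma$ is continuous.
  For large $k$, two distinct parameters lie in intervals which are neither equal nor consecutive.
  The corresponding cells are disjoint by Lemma~\ref{lem:refinement}, so $\gamma$ is injective.
  Its image lies in $\Gamma(\Lambda)$, is compact, and meets every cell of every chain.
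  It is therefore equal to $\Gamma(\Lambda)$.
  The points $\gamma(0)$ and $\gamma(1)$ are the ends of $\Lambda$.

  Finally, every refinement contains a segment.
  Every nontrivial subinterval of $[0,1]$ thus contains the interval of a segment of some chain, say the $k$-th.
  The midpoint of this segment is the image of the midpoint of its interval.
  It lies in no other cell of that chain, hence not in $Z_k$.
  So $Z(\Lambda)$ contains no subarc of $\Gamma(\Lambda)$, and is totally disconnected.
\end{proof}

For every orientation-preserving isometry $g$, the construction gives
\begin{equation}
  \label{eq:equivariance}
  \Gamma(g\Lambda)=g\,\Gamma(\Lambda),\qquad \mathcal P(g\Lambda)=g\,\mathcal P(\Lambda).
\end{equation}
In particular, the half-turn about the centre of $\Lambda$ preserves the arc and exchanges its endpoints.

\section{One decagon}
\label{sec:one}

Let $D$ be the decagon with vertices $v_k=\varphi e^{ik\pi/5}$, $k\in\mathbb Z/10\mathbb Z$.
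Its sides have length $1$.
The {\em cap} of $D$ at $v_k$ is the rhombus $\Lambda_k$ with vertices $v_{k-1}$, $v_k$, $v_{k+1}$ and
$$
w_k=v_{k-1}+v_{k+1}-v_k=v_k/\varphi.
$$
Its acute vertices are $v_{k\pm1}$.
It lies in the angular sector between the rays through $v_{k\pm1}$, and meets these rays only at $v_{k\pm1}$.

We {\em mark} five alternate vertices of $D$, say those of even index, together with their caps (Fig.~\ref{fig:decagon}).
Consecutive marked caps share one vertex, and the others are disjoint.
The decagon is cut into the five marked caps and a star $S$, whose boundary is formed by the paths $I_k=(v_{k-1},w_k,v_{k+1})$ for even $k$.

\begin{figure}[hbtp]
  \centering
  \begin{tikzpicture}[scale=1.1,font=\footnotesize]
    \foreach \r in {0,72,144,216,288}
      {\begin{scope}[rotate=\r]
        \filldraw[fill=gray!30] (-36:1.618)--(0:1.618)--(36:1.618)--(0:1)--cycle;
      \end{scope}}
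    \node at (0,0) {$S$};
    \node at (0:1.32) {$\Lambda_0$};
    \node[right] at (0:1.618) {$v_0$};
    \node[right] at (36:1.618) {$v_1$};
    \node[right] at (-36:1.618) {$v_{-1}$};
    \node[left] at (0:1) {$w_0$};
  \end{tikzpicture}
  \caption{A decagon with its five marked caps. The boundary of $H$ runs through each cap from one acute vertex to the other.}
  \label{fig:decagon}
\end{figure}

For even $k$, orient $\Gamma_k=\Gamma(\Lambda_k)$ from $v_{k-1}$ to $v_{k+1}$.
By Lemma~\ref{lem:arc}, these five arcs form a Jordan curve $J$.
We define $H$ as the union of $J$ and its inside.
It is a tile by the Schoenflies theorem, and it has five-fold symmetry by (\ref{eq:equivariance}).
It lies in $D$, because $D$ is convex and contains $J$.
We say that a pentagon of $\mathcal P(\Lambda_k)$, $k$ even, is {\em outer} if its interior is disjoint from $H$.

\begin{lemma}
  \label{lem:one}
  The decagon $D$ is the union of $H$ and the outer pentagons of its marked caps, and these tiles have disjoint interiors.
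  If $k$ is even and $z\notin\Gamma_k$ is interior to $\Lambda_k$, then the indicator function of $H$ is given by a winding number:
  \begin{equation}
    \label{eq:winding}
    \mathbf 1_H(z)=\wind(\Gamma_k-I_k,z).
  \end{equation}
\end{lemma}

\begin{proof}
  As cycles, $J=\partial S+\sum_{k\text{ even}}(\Gamma_k-I_k)$, where $\partial S$ runs counterclockwise.
  The loop $\Gamma_k-I_k$ lies in the convex set $\Lambda_k$, so it does not wind around points outside $\Lambda_k$.
  Hence $J$ winds once around each interior point of $S$.
  This shows that $S\subset H$, and that $\wind(J,\cdot)=\mathbf 1_H$ off $J$.
  At an interior point of $\Lambda_k$, only the term $\Gamma_k-I_k$ contributes, which gives (\ref{eq:winding}).

  The interior of a pentagon of a marked cap is connected and avoids $J$ (Lemma~\ref{lem:arc}).
  Such a pentagon is thus either outer or contained in $H$.
  Now consider a point of $D\setminus H$.
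  It is not in $S$, so it lies in a marked cap $\Lambda_k$.
  It is not in $Z(\Lambda_k)$, because $Z(\Lambda_k)\subset\Gamma_k\subset H$.
  By Lemma~\ref{lem:packing} it lies in a pentagon of $\mathcal P(\Lambda_k)$, which must be outer.
  The interiors are disjoint by Lemma~\ref{lem:packing} and the definition of outer pentagons.
\end{proof}

By (\ref{eq:equivariance}), any decagon with unit sides and five alternate marked vertices contains in this way a well-defined copy of $H$.

\section{Two decagons}
\label{sec:two}

Let $h$ be the half-turn about the centre of $\Lambda_0$.
The decagons $D$ and $hD$ form one of Kepler's monsters, and $\Lambda_0$ is a marked cap of both.
The next lemma says that $H$ and $hH$ share this cap exactly.

\begin{lemma}
  \label{lem:two}
  Each interior point of $\Lambda_0$ which is not on $\Gamma_0$ lies in exactly one of $H$ and $hH$.
  Consequently, $\Lambda_0\subset H\cup hH$, and no interior point of $\Lambda_0$ is interior to both tiles.
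\end{lemma}

\begin{proof}
  Let $z$ be such a point, and let $O_0$ be the path $(v_{-1},v_0,v_1)$.
  The half-turn maps $\Gamma_0$ to $-\Gamma_0$ and $I_0$ to $-O_0$.
  It preserves orientation, so (\ref{eq:winding}) gives
  $$
  \mathbf 1_{hH}(z)=\mathbf 1_H(hz)=\wind(O_0-\Gamma_0,z).
  $$
  Adding (\ref{eq:winding}) at $z$, we get
  $$
  \mathbf 1_H(z)+\mathbf 1_{hH}(z)=\wind(O_0-I_0,z)=1,
  $$
  because $O_0-I_0$ is the counterclockwise boundary of $\Lambda_0$.
  The last sentence follows, since both tiles are closed and have $\Gamma_0$ on their boundary.
\end{proof}

\section{Covering the plane}
\label{sec:cover}

It remains to arrange decagons and pentagons so that they overlap only in marked caps.

\medskip

Fill the strip $0\leq y\leq\varphi^3\sin36^\circ$ with a row of rhombi with sides of length $\varphi^3$, in the directions $0^\circ$ and $36^\circ$.
Reflect this row repeatedly in the lines bounding the strips, and cut every rhombus into its halves.
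This gives a periodic edge-to-edge tiling $\mathcal T$ by golden triangles with legs $\varphi^3$ and base $\varphi^2$, in which the triangles are paired along their bases.
Every vertex of $\mathcal T$ is an endpoint of exactly two bases.
They leave it in the directions $\pm108^\circ$ or $\pm72^\circ$, according to the parity of its horizontal line.
In both cases the angle between them is $144^\circ$.

\begin{lemma}
  \label{lem:cover}
  There are decagons $D_b$ with unit sides, centred at the vertices $b$ of $\mathcal T$, which cover the plane together with the pentagons $P(\Delta,1)$, $\Delta\in\mathcal T$.
  Two of these polygons have a common interior point only if they are decagons $D_b$ and $D_c$ where $[bc]$ is a base.
  In that case the segment $[bc]$ contains one vertex of each, their caps at these vertices coincide, and all their common interior points lie in this cap.
\end{lemma}

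\begin{proof}
  Let $\Delta\in\mathcal T$ have apex $a$ and base $[bc]$, and use the notations of Section~\ref{sec:notations} with $t=1$ (Fig.~\ref{fig:cover}, left).
  Here $|p_2b|=\varphi^3-\varphi^2=\varphi$.
  By (\ref{eq:72}), $bp_2m$ is a golden triangle with apex $b$ and legs $\varphi$, and similarly for $cq_2m$.
  So $\Delta$ is cut into $P(\Delta,1)$, the three golden triangles $ap_1q_1$, $bp_2m$, $cq_2m$, and the obtuse triangle $bmc$.
  The latter has angles of $36^\circ$ at $b$ and $c$, and $|bm|=|cm|=\varphi$.

  Let $b^*$ and $c^*$ be the points of $[bc]$ with $|bb^*|=|cc^*|=\varphi$.
  Since $\varphi<|bc|<2\varphi$, the golden triangles $bmb^*$ and $cmc^*$ cover $bmc$, and they overlap in the triangle $mb^*c^*$.
  Thus $\Delta$ is covered by $P(\Delta,1)$ and five golden triangles with legs $\varphi$.
  One of them fills the angle at $a$, two fill the angle at $b$, and two fill the angle at $c$.
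  The only overlap is $mb^*c^*$.

  The angles of $\mathcal T$ around a vertex $b$ add up to $360^\circ$.
  There are therefore ten of these small triangles with apex $b$, and they form a decagon $D_b$ with unit sides.
  Overlaps occur only along bases.
  The two overlaps along a base $[bc]$ form the rhombus with vertices $m$, $b^*$, $\tilde m$, $c^*$, where $\tilde m$ is the mirror image of $m$ in $(bc)$.
  The points $m,b^*,\tilde m$ are consecutive vertices of $D_b$, and $m,c^*,\tilde m$ are consecutive vertices of $D_c$.
  This rhombus is thus both the cap of $D_b$ at $b^*$ and the cap of $D_c$ at $c^*$.
\end{proof}

\begin{figure}[hbtp]
  \centering
  \begin{tikzpicture}[scale=1.05,font=\footnotesize]
    \fill[gray!20] (0,4.029)--(-0.5,2.490)--(0.5,2.490)--cycle;
    \fill[gray!20] (-1.309,0)--(-0.809,1.539)--(0,0.951)--(0.809,1.539)--(1.309,0)--cycle;
    \filldraw[fill=gray!60] (0,0.951)--(-0.309,0)--(0.309,0)--cycle;
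    \draw (0,4.029)--(-1.309,0)--(1.309,0)--cycle;
    \draw (-0.5,2.490)--(0.5,2.490);
    \draw (-0.809,1.539)--(0,0.951)--(0.809,1.539);
    \draw (-1.309,0)--(0,0.951)--(1.309,0);
    \node[above] at (0,4.029) {$a$};
    \node[below] at (-1.309,0) {$b$};
    \node[below] at (1.309,0) {$c$};
    \node[below] at (0.309,0) {$b^*$};
    \node[below] at (-0.309,0) {$c^*$};
    \node[above] at (0,1.0) {$m$};
    \node[left] at (-0.5,2.490) {$p_1$};
    \node[left] at (-0.809,1.539) {$p_2$};
    \node[right] at (0.5,2.490) {$q_1$};
    \node[right] at (0.809,1.539) {$q_2$};
  \end{tikzpicture}
  \qquad
  \begin{tikzpicture}[scale=0.55]
    \clip (0,0) rectangle (12.708,7.470);
    \foreach \i in {-1,0,1,2,3}
      {\foreach \x/\y in {0/0,3.427/2.490,0/4.980,3.427/7.470}
        {\begin{scope}[shift={({4.236*\i+\x},\y)}]
          \filldraw[fill=gray,fill opacity=0.3]
            (0:1.618)--(36:1.618)--(72:1.618)--(108:1.618)--(144:1.618)--
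            (180:1.618)--(216:1.618)--(252:1.618)--(288:1.618)--(324:1.618)--cycle;
          \draw (0:1.618)--(0:2.618);
          \fill (0,0) circle (0.08);
        \end{scope}}
       \foreach \y in {0,4.980}
        {\begin{scope}[shift={({4.236*\i},\y)}]
          \draw (36:1.618)--(36:2.618);
          \draw (-36:1.618)--(-36:2.618);
        \end{scope}}}
  \end{tikzpicture}
  \caption{Left: a triangle of $\mathcal T$, covered by one pentagon and five golden triangles. Right: the resulting covering, with the vertices of $\mathcal T$ dotted and the shared caps darker.}
  \label{fig:cover}
\end{figure}

\section{Conclusion}

Each decagon $D_b$ of Lemma~\ref{lem:cover} has two caps shared with other decagons.
They sit at vertices which are $144^\circ$ apart, so there is a unique way to mark five alternate vertices of $D_b$ including these two.
Call the three other marked caps {\em free}, and let $H_b$ be the copy of $H$ in $D_b$.
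If $[bc]$ is a base, the half-turn about its midpoint maps $D_b$ onto $D_c$ and respects the markings.
It therefore maps $H_b$ onto $H_c$, and Lemma~\ref{lem:two} applies to this pair.
We take as tiles:
\begin{enumerate}
\item the copies $H_b$ of $H$, for the vertices $b$ of $\mathcal T$;
\item the pentagons $P(\Delta,1)$, for $\Delta\in\mathcal T$;
\item the outer pentagons of the free caps.
\end{enumerate}

These tiles cover the plane.
Indeed, by Lemma~\ref{lem:cover} it suffices to cover each $D_b$.
By Lemma~\ref{lem:one}, a point of $D_b$ lies in $H_b$, in an outer pentagon of a free cap, or in a cap shared with some $D_c$.
In the last case it lies in $H_b\cup H_c$ by Lemma~\ref{lem:two}.

Their interiors are disjoint.
For two tiles coming from the same decagon, this is Lemma~\ref{lem:one}.
For any other pair, Lemma~\ref{lem:cover} shows that the tiles come from decagons $D_b$ and $D_c$ with a shared cap, and that a common interior point would be interior to this cap.
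The free caps of $D_b$ and $D_c$ avoid its interior, so the two tiles would be $H_b$ and $H_c$.
Lemma~\ref{lem:two} excludes this.

The translations by $(\varphi^3,0)$ and $(0,2\varphi^3\sin36^\circ)$ preserve $\mathcal T$, hence also the tiling.
Each period contains two copies of $H$, four pentagons with unit sides and six free caps.
Every tile has five-fold symmetry and diameter at most $2\varphi$.

Finally, by Lemma~\ref{lem:packing}, the singular points lie in the union of the sets $Z(\Lambda)$ over the free caps $\Lambda$.
This is a locally finite union of compact, totally disconnected sets of area zero (Lemmas~\ref{lem:packing} and~\ref{lem:arc}).
It is therefore closed and has area zero, and it is totally disconnected by the sum theorem for dimension zero.
This proves Theorem~\ref{th:main}.

\end{document}
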